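# Exact topological phase diagram of a harmonically modulated honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**A periodically driven two-dimensional lattice is classified by one winding number per quasienergy gap. In the first cold-atom realization of an anomalous Floquet phase, these integers were inferred for three phases by locating gap closings at high-symmetry points and measuring Hall deflections around them. Here we determine both winding numbers exactly, at every frequency and amplitude, for the honeycomb lattice with sinusoidally modulated tunnelling. They are given by floor functions and by the number of sign changes in a terminating rational recursion. We locate every gap closing and derive its topological charge, so that gap spectroscopy alone fixes the invariants. High-symmetry points suffice when the frequency exceeds twice the mean tunnelling. At lower frequencies they miss transitions that change a winding number by six. The new phases include an anomalous one with winding number −5 in both gaps.**

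The Chern numbers of a driven lattice do not determine its chiral edge modes [1,2]. A two-band system is instead characterized by the winding numbers $W^0$ and $W^\pi$ of the gaps at quasienergy $0$ and $\omega/2$ ($\hbar=1$), and the lower band has Chern number $\mathcal C^-=W^0-W^\pi$. Each winding number changes by the topological charge of the band touchings in its gap [3,4]. Wintersperger *et al.* [5] used this rule in an intensity-modulated honeycomb lattice to identify the phases $(W^0,W^\pi)=(1,0)$, $(1,1)$ and $(0,1)$. They took it to be sufficient to search for gap closings at $\Gamma$, $K$ and $M$, obtained each charge from Hall deflections, and left the low-frequency region unclassified.

Later work has related the winding numbers to quench dynamics [6], to magnetic response [7] and, for dispersionless drives, to the area enclosed by the micromotion [8]. These relations do not predict their values for a generic drive. Phase diagrams of honeycomb lattices with step-wise tunnelling have been computed numerically [9]. For irradiated graphene, the low-frequency regime has been treated at weak driving [10] and in the adiabatic-impulse approximation [11]. A continuous drive leads, at each quasimomentum, to the elliptically polarized Rabi problem [12], which has no elementary solution. We show that its topology can nevertheless be found exactly. All results are analytical, and the proofs are in the Supplementary Information.

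We first consider an arbitrary two-band lattice with a monochromatic drive,

$$
H=\frac{\omega}{2}\,\mathbf B\cdot\boldsymbol\sigma,\qquad \mathbf B(\mathbf q,\tau)=\mathbf B_0(\mathbf q)+\mathrm{Re}\big[\mathbf V(\mathbf q)e^{i\tau}\big],\qquad \tau=\omega t. \tag{1}
$$

Here $\mathbf B_0$ is real, $\mathbf V$ is complex, and both are smooth in $\mathbf q$. An *amplitude ramp* multiplies $\mathbf V$ by an increasing positive factor. Wherever $\mathbf V\cdot\mathbf V\neq0$ we define, up to sign, the complex resonance function

$$
\theta(\mathbf q)=\frac{\mathbf B_0\cdot\mathbf V}{\sqrt{\mathbf V\cdot\mathbf V}}, \tag{2}
$$

which is constant along a ramp.

Suppose that $\theta=\pm\ell$ for an integer $\ell\ge1$. Let $a>b\ge0$ be the semi-axes of the ellipse traced by $\mathbf B$, and let $d$ be the component of $\mathbf B_0$ perpendicular to the major axis (its sign is fixed in Sec. S2). With $r=\sqrt{a^2-b^2}$, we define a sequence by

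$$
u_{m+1}+u_{m-1}=\frac{2m}{r}\,\frac{u_m}{1+u_m^2},\qquad u_\ell=\frac br,\quad u_{\ell+1}=\frac{\ell b+ad}{a^2}. \tag{3}
$$

This is a discrete Painlevé II equation, and each step represents a change of rotating frame. We write $\nu$ for the number of sign changes in $u_\ell,u_{\ell+1},\dots$, with zeros skipped. It is obtained in finitely many steps whenever the gaps are open (Methods).

**Theorem 1.** *Let $\mathbf V\cdot\mathbf V\ne0$ at $\mathbf q$.*

*(a) A gap can close at $\mathbf q$ only if $\theta(\mathbf q)$ is an integer. Even integers allow only the $0$-gap to close, and odd integers only the $\pi$-gap.*

*(b) Let $\theta=\pm\ell$ with $\ell\geq1$, and suppose that $\mathbf B(\mathbf q,\tau)$ does not stay on a line through the origin. The gap closes exactly when $u_m\to0$. Along a ramp this happens at a discrete, unbounded set of amplitudes. The integer $\nu$ rises by one at each of them and is constant in between.*

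*(c) If $\det\partial(\mathrm{Re}\,\theta,\mathrm{Im}\,\theta)/\partial(q_x,q_y)\neq0$ at $\mathbf q$, each of these closings has topological charge equal to the sign of this determinant.*

The position and the charge of these closings can therefore be read off the Hamiltonian without solving for the dynamics.

We now turn to the single-harmonic form of the tight-binding model of Ref. [5]. The bonds $\boldsymbol\delta_k=(\cos\phi_k,\sin\phi_k)$, with $\phi_k=2\pi k/3$ and $k=0,1,2$, carry the tunnelling amplitudes

$$
J_k(t)=J+A\cos(\omega t+\phi_k),\qquad B_1+iB_2=\frac2\omega\sum_kJ_k\,e^{i\mathbf q\cdot\boldsymbol\delta_k},\qquad B_3=0, \tag{4}
$$

where $J,A>0$. We use the parameters

$$
x=6J/\omega,\qquad y=3A/\omega,\qquad \Omega=\sqrt{1+y^2}.
$$

For each integer $1\le\ell<x/3$, the resonance condition selects six momenta $P_\ell$ on the lines $\Gamma$–$M$ and six momenta $R_\ell$ on the lines $K$–$M$. With $\rho=3\sqrt{1+16\ell^2/x^2}$, representatives are

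$$
P_\ell:\ q_y=0,\ \ \sin\frac{3q_x}{4}=\frac{3\ell}{x};\qquad R_\ell:\ q_x=0,\ \ \cos\frac{\sqrt3q_y}{2}=\frac{1-\rho}{4}. \tag{5}
$$

At both points $r=2\ell A/J$. The initial values in Eq. (3) are

$$
\begin{aligned}
P_\ell:&\quad u_\ell=0,&& u_{\ell+1}=\sqrt{x^2-9\ell^2}\,/\,r,\\
R_\ell:&\quad u_\ell=\sqrt{\frac{3(5-\rho)}{4(\rho-3)}},&& u_{\ell+1}=\frac{\ell\,u_\ell}{r(1+u_\ell^2)}.
\end{aligned} \tag{6}
$$

We denote the corresponding numbers of sign changes by $\nu^P_\ell$ and $\nu^R_\ell$.

**Theorem 2.** *The table below lists all gap closings of the model (4). Whenever both gaps are open,*

$$
\begin{aligned}
W^0&=\Big(\Big\lfloor\frac x2\Big\rfloor-1\Big)^2-\Big\lfloor\frac{\Omega-1}{2}\Big\rfloor\Big\lfloor\frac{\Omega-3}{2}\Big\rfloor+3\sum_{\ell\ \mathrm{even}}\big(2\nu^R_\ell-2\nu^P_\ell-1\big),\\
W^\pi&=\Big\lfloor\frac{x+1}2\Big\rfloor^2-\Big\lfloor\frac\Omega2\Big\rfloor\Big\lfloor\frac{\Omega+2}2\Big\rfloor+3\sum_{\ell\ \mathrm{odd}}\big(2\nu^R_\ell-2\nu^P_\ell-1\big),
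\end{aligned} \tag{7}
$$

*where the sums run over $1\le\ell<x/3$.*

| Momenta | Condition | Gap | Total charge |
|---|---|---|---|
| $\Gamma$ | $x=n$ odd | $\pi$ | $n$ |
| $\Gamma$ | $x=n$ even | $0$ | $n-3$ |
| three $M$ points | $x=3\ell$ | parity of $\ell$ | $-3$ (small $A$) |
| $K,K'$ | $\Omega=n\geq2$ even | $\pi$ | $-n$ |
| $K,K'$ | $\Omega=n\geq3$ odd | $0$ | $3-n$ |
| six $P_\ell$ | $u_m\to0$ | parity of $\ell$ | $-6$ |
| six $R_\ell$ | $u_m\to0$ | parity of $\ell$ | $+6$ |

The charges at $\Gamma$ and $M$ refer to increasing $x$, and the others to increasing $A$.

For $\omega>2J$ the sums in Eq. (7) are empty, and gaps close only at high-symmetry points. If the tunnelling is also non-negative ($A\le J$), then $\Omega<2$ and exactly three phases occur: $(1,0)$ for $\omega>6J$, $(1,1)$ for $3J<\omega<6J$, and $(0,1)$ for $2J<\omega<3J$. This proves the sequence observed in Ref. [5] for the model (4).

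The bound $\omega>2J$ is sharp. At every frequency $\omega<2J$, Theorem 1(b) gives infinitely many amplitudes at which a gap closes away from $\Gamma$, $K$ and $M$. Such closings occur already at arbitrarily weak modulation. For fixed $x$ with $x^2\ne n^2+8\ell^2$ and sufficiently small $A$, one has (Sec. S4.4)

$$
\nu^R_\ell=0,\qquad \nu_\ell^P=\#\{n>\ell:\ n\equiv\ell\ (\mathrm{mod}\ 2),\ n^2+8\ell^2<x^2\}. \tag{8}
$$

Inserting this in Eq. (7) continues the three known phases as follows.

| Range of $x$ | $(W^0,W^\pi)$ | Range of $x$ | $(W^0,W^\pi)$ |
|---|---|---|---|
| $0$ to $1$ | $(1,0)$ | $5$ to $\sqrt{33}$ | $(1,0)$ |
| $1$ to $2$ | $(1,1)$ | $\sqrt{33}$ to $\sqrt{48}$ | $(1,-6)$ |
| $2$ to $4$ | $(0,1)$ | $\sqrt{48}$ to $7$ | $(-5,-6)$ |
| $4$ to $\sqrt{17}$ | $(1,1)$ | $7$ to $\sqrt{57}$ | $(-5,1)$ |
| $\sqrt{17}$ to $5$ | $(1,-5)$ | $\sqrt{57}$ to $8$ | $(-5,-5)$ |

The first transition missed by the high-symmetry points lies at $\omega=6J/\sqrt{17}$. The last entry is an anomalous phase. Its Chern numbers vanish, and each gap carries five net edge modes whose chirality is opposite to that of the $(1,1)$ phase. At large $x$, counting the lattice points in Eq. (8) gives, for both gaps,

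$$
\lim_{A\to0}W^j=-\frac14\Big(\frac{3}{\sqrt8}\arccos\frac13-1\Big)x^2+O(x).
$$

Theorem 2 also simplifies the measurement. At fixed frequency, one ramps up the amplitude and counts the gap closings at $K$ and at one representative of each $P_\ell$ and $R_\ell$. These momenta do not move during the ramp, Eq. (8) supplies the starting values, and the table supplies the charges. Neither Hall deflections nor a search of the Brillouin zone is needed.

In summary, we have extended the classification of the modulated honeycomb lattice from three phases to its entire frequency–amplitude plane. The exact statements concern two bands and one harmonic. The optical lattice of Ref. [5] also contains higher harmonics and couplings to higher bands, which move the phase boundaries. The winding numbers found here persist under any perturbation that keeps the gaps open. The multiphoton gaps are small at weak modulation, however, so observing the new phases will favour strong and spectrally clean drives.

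## Methods

*Winding numbers and topological charges.* Let $U$ be the propagator over one period. The $0$-gap closes when $U=1$, and the $\pi$-gap when $U=-1$. Near a closing we write $U=\pm e^{-i\mathbf w\cdot\boldsymbol\sigma/2}$ with $\mathbf w$ small. We use the following standard rule [2–5].

If a gap closes only at isolated points along a parameter path $\lambda$, its winding number changes by the sum of their charges. The charge is the degree of $\mathbf w/|\mathbf w|$ on a small sphere in $(q_x,q_y,\lambda)$-space. In the high-frequency limit, $W^\pi=0$ and $W^0$ is the degree of $\mathbf w/|\mathbf w|$ on the Brillouin zone.

Rotations of $\mathbf B$ and shifts of the time origin only rotate $\mathbf w$. They leave charges unchanged, even if they depend smoothly on $\mathbf q$.

*Evaluating $\nu$.* One iterates Eq. (3) until

$$
I_m=u_m^2+u_{m+1}^2+u_m^2u_{m+1}^2-\frac{2m}{r}u_mu_{m+1} \tag{9}
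$$

becomes negative. No further sign change can then occur, and this point is always reached when the gaps are open (Sec. S2).

As an example, take $\omega=\sqrt2J$ and $A=J/2$. Then $x^2=18$, $\Omega<2$, and only $\ell=1$ contributes, with $r=1$. At $P_1$ the sequence starts with $0,\ 3,\ 6/5,\ -3/61$, and $u_5<-6/5$. Equation (S.7) gives $I_4=117/61$ and $I_6<0$, so $\nu_1^P=1$. Equation (S.14) gives $\nu^R_1=0$. Hence $(W^0,W^\pi)=(1,-5)$ and $\mathcal C^-=6$.

*Origin of the tools.* The argument for Theorem 1(a) is the one used for the overdamped Josephson junction in Refs. [13,14]. Reference [14] also deforms systems along a manifold of trivial monodromy, as we do in Sec. S3.4. The discrete Painlevé II equation and its link to Bessel kernels are known from Ref. [15], and the relation between discrete and continuous Bessel kernels from Ref. [16]. Our changes of frame resemble Berry's iteration [17], and they act on spinors as the layer stripping of the SU(2) nonlinear Fourier transform [18]. We derive the versions needed here. To our knowledge, Theorem 1(b,c) and Theorem 2 are new.

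## Supplementary Information

We derive the resonance condition (S1), the recursion (S2), the counting and charge of the closings (S3), and the honeycomb phase diagram (S4). Bessel functions are written $\mathcal J_k=\mathcal J_k(r)$.

### S1. Resonance condition

With $z=e^{i\tau}$, the Schrödinger equation becomes

$$
\frac{d\psi}{dz}=-\frac14\Big(\mathbf V+\frac{2\mathbf B_0}{z}+\frac{\bar{\mathbf V}}{z^2}\Big)\cdot\boldsymbol\sigma\,\psi .
$$

Choose $r$ with $r^2=\mathbf V\cdot\mathbf V\ne0$, and set $\theta=-\mathbf B_0\cdot\mathbf V/r$. The point $z=\infty$ is an irregular singularity of rank one with distinct leading eigenvalues. The formal solutions are

$$
\psi_\pm=e^{\pm rz/4}z^{\mp\theta/2}\sum_{k\ge0}c^\pm_kz^{-k}, \tag{S.1}
$$

where $c_0^\pm$ is an eigenvector of $-\mathbf V\cdot\boldsymbol\sigma/r$ with eigenvalue $\pm1$.

We use a classical result, reviewed in Sec. 2 of Ref. [14]. The monodromy, which here is $U$, is conjugate to the product of $\mathrm{diag}(e^{-i\pi\theta},e^{i\pi\theta})$ with two unipotent Stokes matrices of opposite triangular type. If both Stokes matrices are trivial, the series (S.1) converge.

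If $U=\pm1$, the product of the Stokes matrices is diagonal, so each is the identity. Then $e^{i\pi\theta}=\pm1$, which proves Theorem 1(a). Since $z=0$ is the only other singularity, the series are then entire functions of $\zeta=1/z$.

### S2. Rotating frames

#### S2.1 Normal form and recursion

Let $\theta=\pm\ell$. After a time shift, $\mathbf V=-(a\mathbf e_1'+ib\mathbf e_3')$ with orthonormal $\mathbf e_1',\mathbf e_3'$, and

$$
a\,\mathbf B_0\cdot\mathbf e_1'=\ell r,\qquad b\,\mathbf B_0\cdot\mathbf e_3'=0.
$$

If $b=0$ we choose $\mathbf e_3'\perp\mathbf B_0$. We define $d=\mathbf B_0\cdot(\mathbf e_3'\times\mathbf e_1')$ and $u=b/r$. Rotating $\mathbf e_1'$ to $(1,u,0)/\sqrt{1+u^2}$ and $\mathbf e_3'$ to $\mathbf e_3$ gives the case $m=\ell$ of

$$
B_1=m-ruv-r\cos\tau,\qquad B_2+iB_3=r(v-ue^{-i\tau}), \tag{S.2}
$$

with $(u,v)=(u_\ell,u_{\ell+1})$ as in Eq. (3). The drive (S.2) has $\mathbf V=-r(1,u,iu)$ and $\theta=m$. The field stays on a line through the origin only if $u=v=0$. Reversing the signs of both $u$ and $v$ is a rotation about $\mathbf e_1$.

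Now apply $e^{-i\tau\sigma_1/2}$ to the spinor. The field becomes

$$
(m+1-ruv,\,-ru,\,0)-r(1,-v,0)\cos\tau+rv\,\mathbf e_3\sin\tau .
$$

Next rotate about $\mathbf e_3$ by $2\arctan v$. This maps $(1,-v)$ to $(1,v)$ and $(v,1)$ to $(-v,1)$. The oscillating part then has the form (S.2) with $u$ replaced by $v$.

Before this rotation, the static part has scalar products $m+1$ and $(m+1)v-ru(1+v^2)$ with the two source vectors. The vector $(m+1-rvv',\,rv')$ has scalar products $m+1$ and $rv'(1+v^2)-(m+1)v$ with their images. These agree exactly when

$$
r(1+v^2)(v'+u)=2(m+1)v. \tag{S.3}
$$

One step therefore maps the drive with data $(m,u_m,u_{m+1})$ to the drive with data $(m+1,u_{m+1},u_{m+2})$. The step is invertible and changes $U$ only by a sign and a unitary conjugation.

#### S2.2 Two kinds of orbits

Equations (3) and (9) give

$$
I_m=u_m^2-(1+u_m^2)u_{m-1}u_{m+1}, \tag{S.4}
$$

$$
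I_{m+1}=I_m-\tfrac2r u_mu_{m+1}, \tag{S.5}
$$

$$
(m+1)I_m-mI_{m+1}=u_m^2+u_{m+1}^2+u_m^2u_{m+1}^2\ge0, \tag{S.6}
$$

$$
I_{m+1}=I_{m-1}-\frac{4m}{r^2}\frac{u_m^2}{1+u_m^2}. \tag{S.7}
$$

By Eq. (S.6), $I_m/m$ is non-increasing. If $I_m<0$, Eq. (9) therefore gives $u_ku_{k+1}\ge r|I_m|/2m$ for all $k\ge m$. Together with Eq. (S.4), this shows that $u_{m-1},u_m,\dots$ share one sign and do not tend to zero. We call such an orbit *captured*.

Otherwise all $I_m\ge0$. Equation (S.7) then shows that $\sum_m m\,u_m^2/(1+u_m^2)$ converges, so $u_m\to0$. We call such an orbit *decaying*.

Capture is an open condition. In a nonzero orbit, a vanishing term lies between terms of opposite sign. Hence $\nu$ is locally constant on captured orbits, as long as $u_\ell$ keeps its sign or stays zero.

#### S2.3 Gap closings are the decaying orbits

If $u_m\to0$, the field (S.2) differs by $o(1)$, uniformly in $\tau$, from $(m-r\cos\tau)\mathbf e_1$. The latter has propagator $(-1)^m$. The norm $\|U_m-(-1)^m\|$ thus tends to zero. It is also independent of $m$, so the gap is closed.

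Conversely, suppose the gap is closed. Use the representation $(\sigma_1,\sigma_2,\sigma_3)=(\sigma_z,\sigma_x,\sigma_y)$, and let $E_m=e^{i(m\tau-r\sin\tau)}$. By Sec. S1 there are solutions

$$
\psi_+=E_m^{-1/2}\,(F,\,-\zeta G)^T,\qquad \psi_-=E_m^{1/2}\times(\text{entire vector}), \tag{S.8}
$$

with $F(\zeta)=\sum F_k\zeta^k$ and $G(\zeta)=\sum G_k\zeta^k$ entire and $F_0=1$. The Schrödinger equation reads

$$
\begin{aligned}
2\zeta F'&=-ruvF+r(u-v\zeta)G,\\
-2\zeta(G+\zeta G')&=r(v-u\zeta)F+\big[(2m-ruv)\zeta-r(1+\zeta^2)\big]G .
\end{aligned}
$$

These equations determine the coefficients recursively, and all are real. Using Eqs. (S.3) and (S.4), the first two orders give

$$
G_0=u_{m+1},\qquad G_1-G_0F_1=(1+u_{m+1}^2)u_{m+2},\qquad F_1=-\tfrac r2I_{m+1}. \tag{S.9}
$$

One step maps $\psi_+$ to $E_{m+1}^{-1/2}(F+vG,\ vF-G)^T/\sqrt{1+v^2}$. Since $G_0=v$, this again has the form (S.8), with $F_0$ multiplied by $\sqrt{1+v^2}$. The steps preserve the norm of the spinor on $|\zeta|=1$. The maximum principle therefore bounds $\prod_m(1+u_m^2)$, and $u_m\to0$.

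### S3. Counting and charges

#### S3.1 The surface of decaying orbits

Fix an integer $N\ge\max(\ell,\,8r+2r^2)$ and set $u_N=p$ with $0\le p\le1$. For $m>N$, write the recursion as the fixed-point problem

$$
u_m=\frac r{2m}(1+u_m^2)(u_{m-1}+u_{m+1}).
$$

The right-hand side maps the unit ball of bounded sequences into the ball of radius $1/4$, with Lipschitz constant at most $1/2$. There is thus a unique solution in the unit ball, and it is analytic in $(p,r)$.

For $p>0$, iteration from zero shows that this solution is positive, with $u_{N+1}=S(p,r)<p$. It decays faster than exponentially, because $\sup_{k\ge m}|u_k|\le(2r/m)\sup_{k\ge m-1}|u_k|$.

Up to sign, every nonzero decaying orbit has this form for all large $N$. The decaying orbits with positive tail therefore form a connected smooth surface in $(r,u_\ell,u_{\ell+1})$-space.

Consider the triangle $0\le u_{N+1}\le u_N\le1$ with $u_N>0$. A decaying orbit starting there has $0\le I_m\le3$ for all $m\ge N$. Equation (S.7) then gives $u_m^2/(1+u_m^2)\le3/8$ for $m>N$, so the orbit lies in the unit ball. The graph of $S$ is thus the only decaying set in the triangle.

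The number of sign changes after index $N$ is constant on each side of the graph, so we can evaluate it on the edges of the triangle.

- For $(u_N,u_{N+1})=(p,p)$ we have $I_N<0$, and there is no sign change.
- For $(p,0)$ we have $u_{N+2}=-p$ and $I_{N+3}\le p^2[1-2(N+2)/r^2]<0$, and there is exactly one.

Hence $\nu$ rises by one when

$$
\Sigma=S(u_N,r)-u_{N+1}
$$

passes from negative to positive values.

#### S3.2 Monotonicity of $I_\ell$

We show that $\partial_pI_\ell>0$ along the decaying orbits at fixed $r$.

Take Eq. (S.8) at level $m=\ell-1$. The conjugate spinor $(-\bar\psi_{+,2},\bar\psi_{+,1})^T$ is also a solution, so it equals $c\,\psi_++c'\psi_-$ for some constants. Dividing by $E_m^{1/2}$ shows that

$$
\big(\zeta^{-1}G(1/\zeta),\ F(1/\zeta)\big)-c\,E_m^{-1}\big(F,\,-\zeta G\big)
$$

contains no negative powers of $\zeta$. Here $E_m^{-1}=\sum_k\mathcal J_k\zeta^{m-k}$.

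For $i,k\ge0$ define $\mathsf H_{ik}=\mathcal J_{\ell+1+i+k}$, $\mathsf a_i=\mathcal J_{\ell+i}$ and $\mathsf b_i=\mathcal J_{\ell+1+i}$. Let $\mathsf G=(G_0,G_1,\dots)$ and $\mathsf F=(F_1,F_2,\dots)$. The vanishing of the negative powers reads

$$
\mathsf G=c\,(\mathsf a+\mathsf H\mathsf F),\qquad \mathsf F=-c\,\mathsf H\mathsf G .
$$

Since $\mathsf G$ is real and nonzero, $c$ is real and nonzero. With $\gamma=c^2$ and Eq. (S.9),

$$
\mathsf G=c\,(1+\gamma\mathsf H^2)^{-1}\mathsf a,\qquad \tfrac r2I_\ell=\Phi(\gamma):=\gamma\,\langle\mathsf b,(1+\gamma\mathsf H^2)^{-1}\mathsf a\rangle . \tag{S.10}
$$

The identity $2\mathcal J_k'=\mathcal J_{k-1}-\mathcal J_{k+1}$ gives, by telescoping, $\partial_r\mathsf H^2=(\mathsf a\mathsf b^T+\mathsf b\mathsf a^T)/2$. Therefore

$$
\Phi'(\gamma)=\langle\mathsf b,(1+\gamma\mathsf H^2)^{-2}\mathsf a\rangle=\partial_r\,\mathrm{Tr}\big[\mathsf H^2(1+\gamma\mathsf H^2)^{-1}\big].
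$$

To find the sign, introduce on $L^2([0,1],s\,ds)$ the self-adjoint operator and the functions

$$
(\mathsf T\varphi)(s)=r\!\int_0^1\!\mathcal J_\ell(rss')\varphi(s')\,s'ds',\qquad \varphi_k(s)=\frac{s^\ell}{k!}\Big(\frac{r(1-s^2)}2\Big)^k .
$$

Sonine's integral and the Bessel multiplication theorem [19] give, in turn,

$$
\mathsf T\varphi_k=s^{-k-1}\mathcal J_{\ell+k+1}(rs)=\sum_i\mathsf H_{ik}\varphi_i .
$$

The map from the $k$th unit vector to $\varphi_k$ is bounded and injective, has dense range, and intertwines $\mathsf H$ with $\mathsf T$. By polar decomposition the two operators are unitarily equivalent.

The kernel of $\mathsf T^2$ is $\int_0^r\mathcal J_\ell(ks)\mathcal J_\ell(ks')\,k\,dk$. Hence $\partial_r\mathsf T^2=r|h\rangle\langle h|$ with $h(s)=\mathcal J_\ell(rs)$, and

$$
\Phi'(\gamma)=r\,\big\|(1+\gamma\mathsf T^2)^{-1}h\big\|^2>0 .
$$

Thus $\gamma$ is a smooth function of $I_\ell$. By Eqs. (S.9) and (S.10), so is the pair $(u_\ell,u_{\ell+1})$, up to a locally constant sign. This pair has nonzero derivative with respect to $p$, because the recursion is a diffeomorphism of the plane. It follows that $\partial_pI_\ell\ne0$. Since $I_\ell\ge0$ and $I_\ell\to0$ as $p\to0$, the derivative is positive.

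#### S3.3 Amplitude ramps

Along a ramp, $r$ is proportional to the amplitude, while $u_\ell$ and $ru_{\ell+1}$ are constant. At a closing we introduce three sequences:

- $\xi_m=\partial_pu_m$, the derivative along the decaying orbits;
- $\eta_m=r\,du_m/dr$, the derivative along the ramp;
- $\tilde\eta_m$, the same derivative for the decaying orbit that shares the value $u_N$ with the ramp.

The sequence $\xi$ solves the linearized recursion and tends to zero. Both $\eta$ and $\tilde\eta$ solve it with the source term $-(u_{m+1}+u_{m-1})$, and $\tilde\eta$ is bounded.

The Wronskian $\mathcal W_m[\eta]=\xi_m\eta_{m+1}-\xi_{m+1}\eta_m$ obeys

$$
\mathcal W_m-\mathcal W_{m-1}=-\xi_m(u_{m+1}+u_{m-1}),
$$

and the same holds for $\tilde\eta$. Since $\mathcal W_m[\tilde\eta]\to0$, and since $\eta_\ell=0$ and $\eta_{\ell+1}=-u_{\ell+1}$,

$$
\mathcal W_\ell[\tilde\eta]=\sum_{m>\ell}\xi_m(u_{m+1}+u_{m-1}),\qquad \mathcal W_\ell[\eta]=-\xi_\ell u_{\ell+1}.
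$$

The difference $\mathcal W_m[\tilde\eta-\eta]$ is independent of $m$, and at $m=N$ it equals $r\,d\Sigma/dr$. Using Eq. (S.5),

$$
r\frac{d\Sigma}{dr}=\partial_p\sum_{m\ge\ell}u_mu_{m+1}=\frac r2\,\partial_pI_\ell>0. \tag{S.11}
$$

Every closing is therefore isolated and raises $\nu$ by one.

Finally, suppose that $u_{m-1},\dots,u_{m+2}$ contain no sign change. Then $|u_{m+1}|\le(2m/r)|u_m|$ and $|u_m|\le[2(m+1)/r]\,|u_{m+1}|$. For a nonzero orbit this is impossible when $r>2(m+1)$. Hence $\nu\to\infty$ as $r\to\infty$, which completes the proof of Theorem 1(b).

#### S3.4 The charge

Consider the nine-dimensional space of drives $(\mathbf B_0,\mathbf V)$, excluding those that stay on a line through the origin. The function $\theta$ is holomorphic in $\mathbf V$. At $\theta=\ell$ its gradient is proportional to $\mathbf B_0+\ell\mathbf V/r$, which is nonzero. The set $\theta=\ell$ is thus a manifold of codimension two.

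On this manifold the data $(r,\pm(u_\ell,u_{\ell+1}))$ are locally smooth. This includes $b=0$, because the parallel vectors $b\mathbf e_3'$ and $\mathbf e_1'\times\mathbf B_0$ never vanish together and so determine $\mathbf e_3'$ up to sign.

By Secs. S2.3 and S3.1, the closings form a connected manifold $Z$ of codimension three. It has the oriented normal coordinates $(\mathrm{Re}\,\theta-\ell,\ \mathrm{Im}\,\theta,\ \Sigma)$. Near $Z$, the vector $\mathbf w$ vanishes only on $Z$. Its degree on a small normal sphere is therefore locally constant, and hence constant on $Z$.

We evaluate this degree at small $r$, where $N=\ell$ is allowed, and at small $u_\ell=p>0$. Adding a static field $\mathbf h$ to Eq. (S.2) gives

$$
\delta\,\mathrm{Re}\,\theta=h_1+ph_2,\qquad \delta\,\mathrm{Im}\,\theta=ph_3 .
$$

In the direction that keeps $\theta$ fixed, $\delta\Sigma=-h_2/r$. The Jacobian of the normal coordinates with respect to $\mathbf h$ is thus $p/r>0$.

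First-order perturbation theory about $(\ell-r\cos\tau)\mathbf e_1$ gives $\partial\mathbf w/\partial\mathbf h\to2\pi\,\mathrm{diag}(1,\mathcal J_\ell,\mathcal J_\ell)$ as $p\to0$. This determinant is also positive, so the degree is $+1$.

On a ramp, $\theta$ is constant and $\Sigma$ increases by Eq. (S.11). The map from $(q_x,q_y,\lambda)$ to the normal coordinates is therefore block triangular, with the orientation of $\mathbf q\mapsto\theta$. This proves Theorem 1(c).

### S4. The honeycomb lattice

#### S4.1 Resonant momenta

Set $\alpha=3q_x/2$ and $\beta=\sqrt3q_y/2$. The reciprocal lattice is generated by $(2\pi,0)$ and $(\pi,\pi)$. After multiplying $B_1+iB_2$ by $e^{iq_x/2}$, which is a rotation, Eq. (4) gives

$$
\begin{aligned}
\mathbf B_0&=\tfrac x3(\cos\alpha+2\cos\beta,\ \sin\alpha,\ 0),\\
\mathbf V&=\tfrac{2y}3(\cos\alpha-\cos\beta,\ \sin\alpha+i\sqrt3\sin\beta,\ 0).
\end{aligned} \tag{S.12}
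$$

Define

$$
g=2\cos2\beta-2\cos\alpha\cos\beta+2\sqrt3\,i\sin\alpha\sin\beta .
$$

Then $\mathbf V\cdot\mathbf V=4y^2g/9$ and $\mathbf B_0\cdot\mathbf V=-xy\,\bar g/9$, so that

$$
\theta^2=(x/6)^2\,\bar g^2/g. \tag{S.13}
$$

For $g\ne0$, a closing therefore requires $g^3>0$ and $|g|=(6\ell/x)^2$ with $\ell\ge1$.

A rotation of $\mathbf q$ by $2\pi/3$ acts as a time shift by a third of a period, and multiplies $g$ by $e^{4\pi i/3}$. Inversion of $\mathbf q$ acts as a rotation of $\mathbf B$. Both preserve charges, so it suffices to consider $g\ge0$ up to inversion.

Modulo the reciprocal lattice, $\mathrm{Im}\,g=0$ leaves two cases.

- For $\beta=0$, $g=4\sin^2(\alpha/2)$. This rises from $0$ at $\Gamma$ to $4$ at $M$.
- For $\alpha=0$, $g=2(1-\cos\beta)(-1-2\cos\beta)$. This is negative between $\Gamma$ and $K$, and rises from $0$ at $K$ to $4$ at $M$.

Solving $g=(6\ell/x)^2$ gives Eq. (5) for $3\ell<x$, the point $M$ for $3\ell=x$, and no solution for $3\ell>x$. In each case $r=2\ell A/J$.

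At $P_\ell$ one has $b=0$ and $d^2=|\mathbf B_0|^2-\ell^2=x^2-9\ell^2$. At $R_\ell$ one has $d=0$, $a=\frac{2y}3(1-\cos\beta)\le4y/3$ and $u_\ell^2=3\sin^2\beta/g$. This gives Eq. (6).

For $0<\alpha<\pi$, the Jacobian of $g$ at $P_\ell$ is $4\sqrt3\sin^2\alpha>0$. For $2\pi/3<\beta<\pi$, the Jacobian at $R_\ell$ is $-2\sqrt3\sin\beta\,\partial_\beta g<0$. By Eq. (S.13), the map $g\mapsto\theta$ reverses orientation. Theorem 1(c) thus assigns charge $-1$ to each $P_\ell$ and $+1$ to each $R_\ell$.

Equations (S.4), (S.5) and (S.7) give

$$
I_{\ell+2}\big|_{P_\ell}=\frac{d^2}{r^2}\Big(1-\frac{4(\ell+1)}{r^2+d^2}\Big),\qquad I_{\ell+1}\big|_{R_\ell}=u_\ell^2\Big(1-\frac{\ell(\ell+2)}{a^2}\Big). \tag{S.14}
$$

When either expression is negative, the corresponding orbit is captured with $\nu=0$.

#### S4.2 High-symmetry points

At $\Gamma$ the field is $x\mathbf e_1$. At $M$ it stays on one axis and has mean $x/3$. At $K$ it is circular, $B_1+iB_2=ye^{i\tau}$. In the co-rotating frame it becomes $(y,0,-1)$, of length $\Omega$, and the change of frame contributes a factor $-1$ to $U$. This gives the conditions and gap labels in the table.

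*The point $M$.* Put $\alpha=\pi+\alpha'$ and $x\approx3\ell$. To first order, Eq. (S.12) gives

$$
B_1=x/3-r\cos\tau,\qquad B_2=-\alpha'\big(\ell+\tfrac r2\cos\tau\big)-\tfrac{\sqrt3}2r\beta\sin\tau .
$$

Hence $w_1=2\pi(x/3-\ell)$ and

$$
w_2+iw_3=\int_0^{2\pi}E_\ell^{-1}B_2\,d\tau=\pi\big(-3\ell\mathcal J_\ell\,\alpha'+i\sqrt3\,r\mathcal J_\ell'\,\beta\big).
$$

For small $r$ we have $\mathcal J_\ell\mathcal J_\ell'>0$, so each $M$ point has charge $-1$.

*Perturbation theory at $\Gamma$ and $K$.* At both points a static field of length $\Lambda\approx n$ is perturbed by terms that vanish with the momentum displacement $\kappa=|\kappa|e^{i\varphi}$. In Sambe space [20], the states $|{\uparrow}\rangle$ and $|{\downarrow}\rangle e^{in\tau}$ are degenerate at $\Lambda=n$. All other states are separated from them by nonzero integers.

Analytic degenerate perturbation theory gives an effective $2\times2$ Hamiltonian. Its traceless part is $\mathbf w\cdot\boldsymbol\sigma/4\pi$, up to a continuous rotation of $\mathbf w$. The longitudinal component of $\mathbf w$ is $2\pi(\Lambda-n)+O(|\kappa|)$. The complex transverse component is a sum over chains of matrix elements that flip the spin and raise the Fourier index by $n$.

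If the chains of lowest order in $|\kappa|$ sum to a nonzero multiple of $e^{ik\varphi}$, the charge is $k$. An intermediate state with index $s$ contributes the energy denominator $-s$ for spin up and $n-s$ for spin down.

*The point $\Gamma$.* Here $\Lambda=x$. Expanding Eq. (4), the oscillating terms are

$$
B_2=y|\kappa|\cos(\tau+\varphi)+O(|\kappa|^3),\qquad \delta B_1=-\tfrac y4|\kappa|^2\cos(\tau-2\varphi)+O(|\kappa|^4).
$$

For odd $n$ there is a single leading chain, consisting of $n$ spin flips. The charge is $n$.

For even $n$, $n$ flips return the spin to its initial state. The leading chains then contain $n-1$ flips and one longitudinal step, and they are proportional to $e^{i(n-3)\varphi}$. If the longitudinal step is in an odd position, it acts on spin up and there are $n/2$ negative denominators. In an even position it acts on spin down, with the opposite sign, and there are $n/2-1$ negative denominators. All chains therefore have the same sign, and the charge is $n-3$.

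*The point $K$.* Here $\Lambda=\Omega$ and $\beta=-2\pi/3$. In the co-rotating frame,

$$
B_1-iB_2=y+O(|\kappa|)-\tfrac{ix}2\,\kappa\,e^{i\tau}-\tfrac{iy}2\,\bar\kappa\,e^{2i\tau}+O(|\kappa|^2),
$$

where the $O(|\kappa|)$ term is static and only the harmonics $0,1,2$ occur.

For even $n$, the leading chain consists of $n/2$ double steps and is proportional to $\bar\kappa^{n/2}$. For odd $n$, the leading chains contain one single step and are proportional to $\kappa\bar\kappa^{(n-1)/2}$.

Every raising step acts through $|1\rangle\langle2|$ in the sublattice basis. Consecutive steps are thus joined by the resolvent element

$$
\big\langle2\big|\big(\tfrac n2-s-\tfrac12(y\sigma_1-\sigma_3)\big)^{-1}\big|1\big\rangle=-\frac{y}{2s(n-s)}<0\qquad(0<s<n).
$$

The end overlaps are nonzero because $y>0$, so there is no cancellation. The charge is $-n/2$ for even $n$ and $(3-n)/2$ for odd $n$. The point $K'$ contributes equally by inversion.

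#### S4.3 Proof of Theorem 2

Sections S4.1 and S4.2 establish the table. Let $D^j$ be $W^j$ minus the right-hand side of Eq. (7). It is locally constant wherever both gaps are open.

Fix a non-integer $x$ and increase $y$. Gaps close only at $K$, $K'$, $P_\ell$ and $R_\ell$, and only at a discrete set of amplitudes. The jumps of Eq. (7) equal the charges in the table. Hence $D^j$ is independent of $y$, and it is constant for $x$ between consecutive integers.

To cross $x=n$, choose a small $y$ at which the gaps at $K$ and at all points $P_\ell,R_\ell$ with $3\ell<n$ are open. Only $\Gamma$ closes, together with $M$ if $n=3\ell$. In the latter case, Eq. (S.14) shows that the new points $P_\ell$ and $R_\ell$ emerge with open gaps and $\nu=0$. The jumps again equal those of Eq. (7), so $D^j$ is a single constant.

To evaluate it, let $x,y\to0$ at fixed ratio. Then $W^\pi=0$. In the Magnus expansion of $\mathbf w$, the first order is $2\pi\mathbf B_0$ and the second order is parallel to $\mathbf e_3$. The first order vanishes only at $K$ and $K'$, where the exact solution gives $w_3\simeq-\pi y^2$ and $+\pi y^2$, respectively.

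After rescaling the two orders separately, the south pole has the single preimage $K$. There $B_{0,1}+iB_{0,2}\propto\bar\kappa$ has winding $-1$, which at the south pole gives degree $+1$. Thus $(W^0,W^\pi)=(1,0)$, in agreement with Eq. (7), and $D^j=0$.

#### S4.4 Weak modulation

For small $A$, Eq. (S.14) gives $\nu_\ell^R=0$.

At $P_\ell$, let $r\to0$ at fixed $x$, assuming $x^2\ne m^2+8\ell^2$ for all integers $m$. We claim that for $m=\ell,\ell+2,\dots$ the term $u_m$ has a finite limit, $ru_{m+1}$ has a finite nonzero limit, and

$$
r^2I_m\to x^2-8\ell^2-m^2 .
$$

For $m=\ell$ this follows from Eq. (6). If it holds for $m$, Eq. (3) shows that $u_{m+2}$ has a finite limit. Equation (S.7) lowers the limit of $r^2I_m$ by $4(m+1)=(m+2)^2-m^2$. Equation (S.4) then gives

$$
\lim\,(1+u_{m+2}^2)(ru_{m+1})(ru_{m+3})=(m+2)^2+8\ell^2-x^2\neq0,
$$

which completes the induction.

For $n=\ell+2,\ell+4,\dots$, the terms $u_{n-1}$ and $u_{n+1}$ thus have opposite signs as long as $n^2+8\ell^2<x^2$. Each such $n$ contributes exactly one sign change. At the first $n$ violating this inequality, $I_n<0$ and the orbit is captured. This proves Eq. (8).
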